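\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Binomial coefficients of odd order are an AU set]
{The binomial coefficients of any odd order are an additive uniqueness set
for multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\cH_k$ consist of the numbers $\binom{n+k-1}{k}$, $n\geq1$.  Chung and
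Phong conjectured in 1999 that, for every $k\geq4$, the identity is the only
multiplicative function with
\[
 f(a+b)=f(a)+f(b)\qquad(a,b\in\cH_k).
\]
We prove this for every odd $k$ and for $k=4$.  For the other even $k$ we
prove it under the sole assumption that $f$ is nonzero at infinitely many
elements of $\cH_k$.  In particular, it holds for all $k$ when $f$ takes
positive values.  For the equation with three or more summands we obtain
uniqueness for all $k\geq3$, with no assumption on $f$.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}

A function $f:\N\to\C$ is \emph{multiplicative} if $f(1)=1$ and
$f(ab)=f(a)f(b)$ for coprime $a,b$.  Given $s\geq2$, we say that
$E\subseteq\N$ is an \emph{$s$-additive uniqueness set}, or an
\emph{$s$-AU set}, if the identity is the only multiplicative function with
\[
 f(a_1+\dots+a_s)=f(a_1)+\dots+f(a_s)\qquad(a_1,\dots,a_s\in E).
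\]
For $s=2$ one speaks simply of an AU set.

The subject began with Spiro \cite{Spiro}, who showed that additivity on the
primes forces the identity unless $f$ vanishes at all of them.  The squares
are not an AU set \cite{Chung}.  Park \cite{ParkFib} recently answered a
question of Spiro by showing that the Fibonacci numbers are not one either;
his example alters the identity at the powers of two primes.  In the positive
direction, Chung and Phong \cite{CP} proved in 1999 that
\[
 \cH_k=\left\{\frac{n(n+1)\cdots(n+k-1)}{k!}:n\geq1\right\}
\]
is an AU set for $k=2$ and $k=3$.  They conjectured that this remains true for
every $k\geq4$.

Later work showed that $\cH_2$ is an $s$-AU set for all $s$ \cite{ParkTri},
and treated other sequences of degree two or three, such as the generalized
pentagonal numbers \cite{KKLP} and the cubes \cite{ParkCubes}.  The usual
method is to solve for the first few values of $f$ and then to induct, which
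requires a new calculation for each sequence.  We know of no $k\geq4$ for which
the Chung--Phong conjecture had been settled.

In this note we prove the conjecture for every odd $k$ and for $k=4$.  For even
$k\geq6$ we prove it under a nonvanishing hypothesis in the spirit of Spiro's:
$f$ should be nonzero at infinitely many elements of $\cH_k$.  We have not been
able to remove this hypothesis.  It is not needed when $s\geq3$, and we show
that $\cH_k$ is then an $s$-AU set for every $k\geq3$.

The general argument determines $f$ at the large primes first.  The sum of two
consecutive elements of $\cH_k$ splits into linear factors, and this yields a
linear relation among three values of multiplicative functions.  Three complex
numbers with sum zero form a triangle, so their directions are correlated.
Tao's theorem on two-point correlations \cite{Tao} then leads to
$f(N)=\chi(N)N^z$ away from finitely many primes.  A $p$-adic argument disposes
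of $\chi$, of $z$, and of any alteration at finitely many primes such as
Park's.  All this requires control of the zeros of $f$, which we obtain from
the curves defined by the equation and from a sieve.

Section~\ref{sec:main} states the main theorem and reduces it to two facts.
The first is a general rigidity theorem, proved in Section~\ref{sec:rigid}.
The second concerns the zeros of $f$.  Section~\ref{sec:criterion} proves it
for odd $k$ and for $s\geq3$, Section~\ref{sec:even} treats even $k$, and
Section~\ref{sec:four} completes the case $k=4$.

\section{The main theorem}\label{sec:main}

Fix $k\geq3$ and $s\geq2$, and put
\[
 H(X)=\frac{X(X+1)\cdots(X+k-1)}{k!}.
\]
Thus $H(1)=1$.  We study the equation
\begin{equation}\label{eq:main}
 f\Big(\sum_{i=1}^sH(n_i)\Big)=\sum_{i=1}^sf(H(n_i))
 \qquad(n_1,\dots,n_s\geq1).
\end{equation}

\begin{theorem}\label{thm:main}
A multiplicative function $f$ satisfying \eqref{eq:main} is the identity in
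each of the following cases:
\begin{enumerate}
\item[(a)] $k$ is odd;
\item[(b)] $s\geq3$;
\item[(c)] $f(H(n))\ne0$ for infinitely many $n$;
\item[(d)] $k=4$.
\end{enumerate}
\end{theorem}

Let $\cZ$ be the set of primes $p$ such that $f(p^j)=0$ for some $j\geq1$.
We deduce Theorem~\ref{thm:main} from the next two statements.

\begin{theorem}\label{thm:rigid}
Let $f,g:\N\to\C^\times$ be multiplicative, let $a_1,a_2,a_3$ be distinct
positive integers, and let $c_1,c_2,c_3\in\C$ with $c_1\neq0$.  Suppose that
\begin{equation}\label{eq:three}
 c_1f(a_1n+1)+c_2f(a_2n+1)=c_3g(a_3n+1)\qquad(n\geq1).
\end{equation}
Then there are $z\in\C$, $M\in\N$ and a Dirichlet character $\chi$ modulo $M$
such that $f(N)=\chi(N)N^z$ whenever $\gcd(N,M)=1$.
\end{theorem}

\begin{theorem}\label{thm:zeros}
In each case of Theorem~\ref{thm:main}, the set $\cZ$ is finite.
\end{theorem}

We use two properties of the continuous map $H:\Z_p\to\Z_p$, valid for every
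prime $p$.
\begin{enumerate}
\item[(H1)] The image of any neighborhood of $0$ contains a neighborhood
of $0$.
\item[(H2)] For every $v\geq0$ there is $n\in\N$ with $v_p(H(n))=v$.
\end{enumerate}
The first holds because $H(0)=0$ and $H'(0)\ne0$.  For the second, let
$p^t\leq k<p^{t+1}$ and $n-1=(p^v-1)p^t$.  Adding $k$ and $n-1$ in base $p$
produces exactly $v$ carries, and Kummer's theorem applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The three-term relation.}  Choose an integer $P\geq s(k+1)$ exceeding
every element of $\cZ$, and set
\begin{equation}\label{eq:forms}
 Q=(P!)^2,\qquad L_j(n)=1+\frac{Qn}{j+1}\quad(0\leq j\leq k),\qquad
 L_*(n)=1+\frac{sQn}{s+k}.
\end{equation}
All the slopes are divisible by $P!$.  Their differences are
\[
 \frac{Q(j-i)}{(i+1)(j+1)}\qquad\text{and}\qquad\frac{Q(sj-k)}{(s+k)(j+1)},
\]
and when nonzero these have no prime factor greater than $P$.  Hence the values
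of the forms are prime to $P!$ and pairwise coprime, with one exception: if
$s\mid k$, then $L_*=L_{k/s}$, where $1\leq k/s\leq k-1$.

For $m=1+Qn$ we have $m+j=(j+1)L_j$.  Therefore
\begin{gather*}
 H(m)=L_0\cdots L_{k-1},\qquad H(m+1)=(k+1)L_1\cdots L_k,\\
 (s-1)H(m)+H(m+1)=(s+k)L_*L_1\cdots L_{k-1}.
\end{gather*}
Let $f_0$ be the multiplicative function that agrees with $f$ at powers of
primes greater than $P$ and equals $1$ at all other prime powers.  It has no
zeros.  Put $g(N)=f_0(N^2)/f_0(N)$ if $s\mid k$, and $g=f_0$ otherwise.
Dividing \eqref{eq:main} by $f(L_1)\cdots f(L_{k-1})$ gives
\[
 (s-1)f_0(L_0(n))+f(k+1)f_0(L_k(n))=f(s+k)g(L_*(n)).
\]
By Theorem~\ref{thm:rigid}, after enlarging the modulus, there are $z$ and a
character $\chi$ modulo some $M$ such that the multiplicative function
$\psi(N)=f(N)N^{-z}$ equals $\chi(N)$ for $\gcd(N,M)=1$.

\emph{Local factors.}  Write $\chi=\prod_{p\mid M}\chi_p$, where $\chi_p$ has
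$p$-power modulus.  For $p\mid M$, $v\geq0$ and $u\in\Z_p^\times$, define
\[
 \psi_p(p^vu)=\gamma_p(v)\chi_p(u),\qquad
 \gamma_p(v)=\psi(p^v)\prod_{q\mid M,\ q\ne p}\chi_q(p)^{-v}.
\]
Then $\psi_p$ is locally constant on $\Z_p\setminus\{0\}$, we have
$\psi_p(1)=1$, and
\[
 \psi(N)=\prod_{p\mid M}\psi_p(N)\qquad(N\in\N).
\]

\emph{The exponent.}  Fix $n_1,\dots,n_s$, and put $\beta_i=\psi(H(n_i))$ and
$\beta=\psi(\sum_iH(n_i))$.  These numbers do not change when the $n_i$ move
in their residue classes modulo a high power of $M$.  Given real $x_i>0$, let
them move so that $H(n_i)/T\to x_i$ as $T\to\infty$.  Dividing
\eqref{eq:main} by $T^z$, we obtain
\begin{equation}\label{eq:limit}
 \beta\,(x_1+\dots+x_s)^z=\beta_1x_1^z+\dots+\beta_sx_s^z
 \qquad(x_1,\dots,x_s>0).
\end{equation}
Start with $n_1=1$, so that $\beta_1=1$.  Differentiation in $x_1$ gives
$z\beta(x_1+\dots+x_s)^{z-1}=zx_1^{z-1}$.  The right side does not depend on
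$x_2$, so $z=0$ or $z=1$.

Suppose that $z=0$.  Taking all $n_i=1$ in \eqref{eq:main} gives $\psi(s)=s$,
so $|\psi_p(s)|>1$ for some $p\mid M$.  Let each $n_i$ approach
$\xi_i\in\Z_p$ at $p$, and approach $1$ at the other primes dividing $M$.  Then
\eqref{eq:main} becomes
\[
 \frac{s}{\psi_p(s)}\,\psi_p\Big(\sum_iH(\xi_i)\Big)=\sum_i\psi_p(H(\xi_i)),
\]
provided that the $H(\xi_i)$ and their sum are nonzero.  Take
$\xi_2=\dots=\xi_s=1$ and $\xi_1$ near $0$.  The left side is then constant, so
$\gamma_p$ is bounded by (H1).  Now take all the $\xi_i$ equal.  By (H2),
\[
 |\gamma_p(v+v_p(s))|=|\psi_p(s)|\,|\gamma_p(v)|\qquad(v\geq0).
\]
Since $\gamma_p(0)=1$, this contradicts boundedness.

Thus $z=1$, and \eqref{eq:limit} gives $\beta_2=\beta=\beta_1=1$.  In other
words, $\psi(H(n))=1$ for every $n$.  The same approximation shows that
$\psi_p(H(\xi))=1$ for each $p\mid M$ and each $\xi\in\Z_p$ with
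$H(\xi)\neq0$.  By (H1), $\chi_p$ is trivial on $\Z_p^\times$, and then
$\gamma_p=1$ by (H2).  Hence $\psi=1$ and $f(N)=N$.
\end{proof}

\section{A general rigidity theorem}\label{sec:rigid}

This section proves Theorem~\ref{thm:rigid}, in which binomial coefficients
play no part.  For multiplicative functions $F,G$ bounded by $1$, the distance
of Granville and Soundararajan is defined by
\[
 \D(F,G;x)^2=\sum_{p\leq x}\frac{1-\operatorname{Re}F(p)\overline{G(p)}}{p}
 \qquad(x\leq\infty).
\]
It obeys the triangle inequality, and also
$\D(FF',GG';x)\leq\D(F,G;x)+\D(F',G';x)$.  We write $\E_x$ for the average over
$n\leq x$ with weights proportional to $1/n$.  The following is the case
$\omega=x$ of \cite[Theorem~1.3]{Tao}.

\begin{theorem}[Tao]\label{thm:tao}
Let $L,L'$ be nonproportional linear polynomials with positive integer
coefficients, and let $\delta>0$.  There is $B=B(L,L',\delta)$ with the
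following property.  If $x\geq B$, if $F,F'$ are multiplicative and bounded
by $1$, and if $|\E_xF(L(n))F'(L'(n))|\geq\delta$, then
$\D(F,\chi(n)n^{it};x)\leq B$ for some character $\chi$ of modulus at most $B$
and some real $t$ with $|t|\leq Bx$.
\end{theorem}

The use of this theorem to identify a multiplicative function follows Tao
\cite{TaoEDP}, Klurman \cite{Klurman}, and Klurman and Mangerel \cite{KM}.
Versions of Lemmas~\ref{lem:fixed} and~\ref{lem:conc} occur in those papers,
and the former goes back to Elliott \cite{Elliott2010}.  Our treatment of $|f|$
adapts the classical theory of finitely distributed additive functions
\cite{Elliott}; see \cite{Mangerel} for a recent use of that theory in a
rigidity problem.  We include the proofs.

\begin{lemma}\label{lem:fixed}
Let $F$ be multiplicative with $|F|=1$.  Suppose that for every large $x$ we
have $\D(F,\chi_xn^{it_x};x)\leq B$, where $\chi_x$ has modulus at most $B$ and
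$|t_x|\leq Bx$.  Then $\D(F,\chi n^{it};\infty)\leq B$ for some real $t$ and
some $\chi$ among the $\chi_x$.
\end{lemma}

\begin{proof}
Take $x_0$ large, $x_{j+1}=x_j^2$ and $m=\lceil B\rceil!$.  Put
$u_j=m(t_{x_{j+1}}-t_{x_j})$, so that $u_j\ll x_j^2$.  Each $\chi_x^m$ is
principal, and hence $\D(1,n^{iu_j};x_j)\ll1$.  We have
\[
 \D(1,n^{iu};x)^2=\log\log x-\log|\zeta(1+1/\log x+iu)|+O(1),
\]
and the Vinogradov--Korobov bound gives
\[
 \zeta(1+1/\log x+iu)\ll|u|^{-1}+\log^{2/3}(2+|u|).
\]
It follows that $u_j\ll1/\log x_j$, so $t_{x_j}$ has a limit $t$.  Some $\chi$
equals $\chi_{x_j}$ infinitely often.  Passing to the limit along these $j$
gives $\D(F,\chi n^{it};y)\leq B$ for each fixed $y$.
\end{proof}

Call a multiplicative function $f:\N\to\C^\times$ \emph{tame} if there are
$z\in\C$ and a character $\chi$ such that
\[
 \sum_p\frac{\min(1,|f(p)p^{-z}-\chi(p)|^2)}p<\infty.
\]
A \emph{ratio for $f$} will mean a sequence $R(n)=c\,f(L(n))/h(L'(n))$, where
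$c\ne0$, the function $h:\N\to\C^\times$ is multiplicative, and $L,L'$ are as
in Theorem~\ref{thm:tao}.

\begin{lemma}\label{lem:tame}
Let $\mathcal R$ be a finite set of ratios for $f$, let $0<\delta<1$, and let
$C>1$.  Suppose that for every large $x$ there are $R,R'\in\mathcal R$ with
\[
 \Big|\E_x\frac{R(n)}{|R(n)|}\Big|\geq\delta,\qquad
 \E_x\ind_{1/C\leq|R'(n)|\leq C}\geq\delta.
\]
Then $f$ is tame.
\end{lemma}

\begin{proof}
The first inequality, Theorem~\ref{thm:tao} and Lemma~\ref{lem:fixed} give
$\chi$ and $\tau$ with
\begin{equation}\label{eq:argument}
 \D(f/|f|,\chi n^{i\tau};\infty)<\infty.
\end{equation}

Put $\eta=1/\log C$.  The function
\[
 \frac1\eta\int_{-\eta}^{\eta}\Big(1-\frac{|y|}\eta\Big)e^{iyv}\,dy
 =\Big(\frac{\sin(\eta v/2)}{\eta v/2}\Big)^2
\]
is nonnegative, and is at least $1/2$ for $|v|\leq\log C$.  Substitute
$v=\log|R'(n)|$ and average.  We find that the set $Y_x$ of
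$y\in[-\eta,\eta]$ with $\big|\E_x|R'(n)|^{iy}\big|\geq\delta/8$ has measure at
least $\eta\delta/4$.  For $y\in Y_x$, Theorem~\ref{thm:tao} applies to
$F=|f|^{iy}$, with a constant $B$ independent of $x$ and $y$.

Let $J=\lceil12/\delta\rceil$ and $|y|\leq\eta/J$.  The sets $Y_x+jy$,
$0\leq j\leq J$, lie in an interval of length $3\eta$, so two of them meet.
Thus $jy\in Y_x-Y_x$ for some $1\leq j\leq J$.  Divide the two corresponding
functions and raise the quotient to the power $\lceil B\rceil!\,J!/j$, which
makes the characters principal.  The numbers $\lceil B\rceil!\,J!\,y$ cover
$[-\eta,\eta]$.  So there is a constant $B'$ such that, for all $|y|\leq\eta$
and all large $x$, we have $\D(|f|^{iy},n^{it};x)\leq B'$ for some
$|t|\leq B'x$.  Lemma~\ref{lem:fixed} now gives $t(y)$ with
\begin{equation}\label{eq:modulus}
 \D(|f|^{iy},n^{it(y)};\infty)\leq B'\qquad(|y|\leq\eta).
\end{equation}

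Recall that $\D(1,n^{it};\infty)=\infty$ for $t\ne0$.  Hence for every real $y$
there is exactly one $t(y)$ making the distance in \eqref{eq:modulus} finite,
and $t(y+y')=t(y)+t(y')$.  By \eqref{eq:modulus} and Fatou's lemma, the graph
of $t$ over $[-\eta,\eta]$ is closed.  Therefore $t$ is measurable, and so
$t(y)=\sigma y$ for some real $\sigma$.  Put $w_p=\log|f(p)|-\sigma\log p$.
Averaging the square of \eqref{eq:modulus} over $0\leq y\leq\eta$ gives
\[
 \sum_p\frac1p\Big(1-\frac{\sin\eta w_p}{\eta w_p}\Big)<\infty,
 \qquad\text{and thus}\qquad\sum_p\frac{\min(1,w_p^2)}p<\infty.
\]
Together with \eqref{eq:argument}, this proves the lemma with
$z=\sigma+i\tau$.
\end{proof}

For multiplicative $G$, let $G_y(N)$ be the product of $G(p^j)$ over the prime
powers $p^j\,\|\,N$ with $p>y$.

\begin{lemma}\label{lem:conc}
Let $G:\N\to\C^\times$ be multiplicative, with
$\sum_p\min(1,|G(p)-1|^2)/p<\infty$.  There are nonzero numbers $\mu(G,y,x)$
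such that the following holds for $\eps>0$ and $y\geq y_0(G,\eps)$.  Let $\cP$
be a residue class modulo $W$, let $a\in\N$, and suppose that $aW$ has no prime
factor greater than $y$.  Then, for all sufficiently large $x$,
\[
 \Big|\frac{G_y(an+1)}{\mu(G,y,x)}-1\Big|\leq\eps
\]
for all but a proportion $\eps$ of the integers $n\in\cP\cap[1,x]$.
\end{lemma}

\begin{proof}
Call $p$ bad if $|G(p)-1|>1/2$.  Put $\lambda_p=0$ for bad $p$, and let
$\lambda_p$ be the principal logarithm of $G(p)$ otherwise.  The sums
$\sum_{p\text{ bad}}1/p$ and $\sum_p|\lambda_p|^2/p$ converge.  Define
$\mu(G,y,x)=\exp(\sum_{y<p\leq x}\lambda_p/p)$.  Below, $o(1)$ refers to
$x\to\infty$.

The proportion of $n$ for which $an+1$ is divisible by a bad prime $p>y$, or by
the square of a prime $p>y$, is at most
\[
 \sum_{p>y,\ p\text{ bad}}\frac1p+\sum_{p>y}\frac1{p^2}+o(1).
\]
For the other $n$ we have $G_y(an+1)=\exp(\sum_{p>y,\,p\mid an+1}\lambda_p)$.
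By Cauchy--Schwarz, $\sum_{x^{1/4}<p\leq ax+1}|\lambda_p|/p=o(1)$.  So the
primes above $x^{1/4}$ contribute $o(1)$, in mean absolute value, to this
exponent and to that of $\mu$.  Finally, expanding the square shows that
\[
 \sum_{y<p\leq x^{1/4}}\lambda_p\Big(\ind_{p\mid an+1}-\frac1p\Big)
\]
has mean square at most $\sum_{p>y}|\lambda_p|^2/p+o(1)$ on $\cP\cap[1,x]$.
The lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $N_i=a_in+1$.  We first show that $f$ is tame.  The coefficients
$c_2,c_3$ cannot both vanish.  If one of them does, then some ratio for $f$ is
constant, and Lemma~\ref{lem:tame} applies.  Otherwise
\[
 u_1=c_1f(N_1),\qquad u_2=c_2f(N_2),\qquad u_3=-c_3g(N_3)
\]
are the nonzero sides of a possibly degenerate triangle.  The cosines of the
angles of a triangle have sum at least $1$, so
\[
 \sum_{i<j}\operatorname{Re}\frac{u_i/u_j}{|u_i/u_j|}\leq-1.
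\]
Also, the two longest sides differ in length by a factor of at most $2$.  Hence
Lemma~\ref{lem:tame} applies to $u_1/u_2$, $u_1/u_3$ and $u_2/u_3$, with
$\delta=1/3$ and $C=2$.

We may therefore write $f(N)=\chi(N)N^zG(N)$ for $N$ prime to the modulus of
$\chi$, with $G$ as in Lemma~\ref{lem:conc}.  Let $M$ be a positive multiple of
this modulus and of $a_1a_2a_3(a_1-a_2)(a_1-a_3)$.  Let $d$ be either $1$ or a
power of a prime $\ell\nmid M$.  It suffices to show that $G(d)=1$ for all such
$d$, after one further enlargement of $M$.

For $y\geq\max(M,d)$, let $\cP(d,y)$ be the residue class defined by
\[
 M\mid n,\qquad p\mid n\ \ (p\leq y,\ p\nmid d),\qquad
 a_1n+1\equiv d\!\!\pmod{\ell d}\ \ \text{if }d>1.
\]
On this class all $N_i\equiv1\pmod M$, and the numbers $N_1/d$, $N_2$, $N_3$
have no prime factor up to $y$.  Thus \eqref{eq:three} reads
\[
 c_3\frac{g(N_3)}{f(N_2)}
 =c_2+c_1\Big(\frac{N_1}{N_2}\Big)^zG(d)\frac{G_y(N_1)}{G_y(N_2)}.
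\]
Put $\theta(d)=c_2+c_1(a_1/a_2)^zG(d)$.  Take $\eps$ small, then $y$ large, and
then $x$ large.  By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:theta}
 c_3\,g(N_3)/f(N_2)=\theta(d)+O(\eps)
\end{equation}
for all but a proportion $3\eps$ of $n\in\cP(d,y)\cap[1,x]$.  Here and below
the implied constants are independent of $\eps$, $y$ and $x$.

If $\theta(d)=0$ for every $d$, then $G(d)=G(1)=1$ and we are done.  Otherwise
$c_3\neq0$, and we fix $d$ with $\theta(d)\ne0$, a small $\eps$ and a large
$y$.  When $\cP(d,y)$ is parametrized linearly, the left side of
\eqref{eq:theta} becomes a ratio for $g$.  It is close to $\theta(d)$ outside a
set of upper density, and hence of upper logarithmic density, at most $3\eps$.
By Lemma~\ref{lem:tame}, $g$ is tame.  Write $g(N)=\chi'(N)N^{z'}G'(N)$ as
before, and enlarge $M$ to be divisible by the modulus of $\chi'$.

Now take any $d$ admissible for the new $M$, and choose $\eps,y,x$ afresh.  On
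both $\cP(d,y)$ and $\cP(1,y)$ we have
\[
 g(N_3)/f(N_2)=N_3^{z'}N_2^{-z}G'_y(N_3)/G_y(N_2).
\]
Each of the two classes contains an integer $n\in[(1-4\eps)x,x]$ at which the
approximations of Lemma~\ref{lem:conc} hold for $G_y(N_1)$, $G_y(N_2)$ and
$G'_y(N_3)$.  At both of these integers \eqref{eq:theta} holds, and its left
side equals
\[
 (1+O(\eps))\,c_3(a_3x)^{z'}(a_2x)^{-z}\frac{\mu(G',y,x)}{\mu(G,y,x)}.
\]
The main term does not depend on the class.  Hence
$\theta(d)=\theta(1)+O(\eps)$.  Letting $\eps\to0$ gives $G(d)=1$.
\end{proof}

\section{A nonvanishing criterion}\label{sec:criterion}

We turn to Theorem~\ref{thm:zeros}.  From here to the end of
Section~\ref{sec:four}, $f$ satisfies \eqref{eq:main} and \emph{we assume, for
a contradiction, that $\cZ$ is infinite}.  Put
\[
 \cA=\{n\in\N:f(H(n))\neq0\},
\]
and note that $1\in\cA$.

For any prime $q$, every residue class modulo a power of $q$ contains a
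positive integer outside $\cA$.  Indeed, $f(p^j)=0$ for some $p\ne q$ and some
$j$.  By (H2) and continuity, $p^j\,\|\,H(n)$ on a residue class modulo a power
of $p$, and the Chinese remainder theorem applies.

\begin{proposition}\label{prop:criterion}
Let $c=\sum_{i=2}^sH(n_i)$, where $\sum_{i=2}^sf(H(n_i))\neq0$.  If $q$ is
prime and $v_q(H(n)+c)$ takes every positive value for $n\in\N$, then
$q\notin\cZ$.  In particular, $q\notin\cZ$ if $q>k$ and $H(X)+c$ has a simple
root modulo $q$.
\end{proposition}

\begin{proof}
Given $j\geq1$, the condition $q^j\,\|\,H(n)+c$ holds on a residue class modulo
a power of $q$.  Choose $n\notin\cA$ in that class.  Then $f(H(n)+c)\ne0$ by
\eqref{eq:main}, so $f(q^j)\neq0$.  The last assertion follows from Hensel's
lemma.
\end{proof}

By Rolle's theorem, $H'$ has one zero in each interval $(-j-1,-j)$,
$0\leq j\leq k-2$, and no other complex zeros.  Let $h_j$ be the corresponding
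critical value of $H$.  On that interval $|(x+j)(x+j+1)|\leq1/4$, and so
\begin{equation}\label{eq:critical}
 0<|h_j|\leq\frac{(j+1)!\,(k-1-j)!}{4\,k!}\leq\frac14.
\end{equation}
Consider the projective plane curve $C_c:H(X)+H(Y)+c=0$.  It is smooth at
infinity, since $X^k+Y^k$ has distinct linear factors.  It is therefore smooth
unless $h_i+h_j+c=0$ for some $i,j$.  A smooth $C_c$ remains smooth modulo all
large primes $q$.  By Weil's theorem, the number of its points over
$\mathbb F_q$ then differs from $q+1$ by at most $(k-1)(k-2)\sqrt q$.

\begin{proof}[Proof of Theorem~\ref{thm:zeros} in cases \textup{(a)} and
\textup{(b)}]
Let $s\geq3$.  By \eqref{eq:critical}, the curve $C_{s-2}$ is smooth.  For
large $q$ it has an affine point $(x,y)$ modulo $q$, and by symmetry we may
assume $H'(x)\not\equiv0$.  Choose $n_2\equiv y\pmod q$ outside $\cA$, and take
$n_3=\dots=n_s=1$.  Then $\sum_{i\geq2}f(H(n_i))=s-2\neq0$, and
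Proposition~\ref{prop:criterion} gives $q\notin\cZ$.

Let $s=2$ and let $k$ be odd.  Then $H(-k)=-1$ and $H'(-k)\ne0$.  Thus $H(X)+1$
has a simple root modulo every large prime $q$, and the proposition with
$n_2=1$ gives $q\notin\cZ$.

In both cases we have contradicted the assumption that $\cZ$ is infinite.
\end{proof}

\section{Even orders}\label{sec:even}

Now let $s=2$ and let $k\geq4$ be even.  We first check that $C_0$ is smooth,
by a comparison of critical values of the kind used in \cite{BST}.  If
$x\in(-j-1,-j)$ and $0\leq j\leq k/2-2$, then
\[
 \frac{|H(x-1)|}{|H(x)|}=\frac{1-x}{x+k-1}<1.
\]
Hence $|h_0|>|h_1|>\dots>|h_{k/2-1}|$.  The symmetry $H(1-k-X)=H(X)$ gives
$h_j=h_{k-2-j}$.  Critical values of equal absolute value are therefore equal,
and $h_i+h_j$ is never zero.

The next lemma is an instance of the classical use of Siegel's theorem in
Hilbert irreducibility; see \cite{Serre}.

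\begin{lemma}\label{lem:irreducible}
For any number field $K$, the polynomial $H(X)+H(a)$ is irreducible over $K$
for all but finitely many $a\in\N$.
\end{lemma}

\begin{proof}
The polynomial $\Phi(X,Y)=k!\,(H(X)+H(Y))$ has integer coefficients and is
monic in $X$.  For $0<d<k$, consider the affine algebraic set of pairs $(y,U)$,
where $U$ is a monic divisor of $\Phi(X,y)$ of degree $d$.  Its projection to
the $y$-line has finite fibers.  If the lemma fails, then for some $d$ an
irreducible curve in this set has infinitely many points whose coordinates are
integers of $K$.  Let $E$ be the function field of that curve over
$\overline\Q$.  By Siegel's theorem \cite{Serre}, an affine curve with
infinitely many such points has genus zero and at most two places at infinity.
So $E$ has genus zero, and $y$ has at most two poles in $E$.

Since $X^k+1$ has distinct roots, $\Phi(X,y)$ splits into linear factors over
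$\overline\Q((1/y))$.  Thus $y=\infty$ is unramified in the splitting field of
$\Phi$ over $\overline\Q(y)$, which contains $E$.  It follows that
$[E:\overline\Q(y)]\leq2$.  Now $\Phi$ is irreducible over $\overline\Q(y)$,
because $C_0$ is smooth, and it is reducible over $E$.  So $E$ is quadratic over
$\overline\Q(y)$ and is contained in the function field of $C_0$.  This gives a
map $C_0\to\mathbb P^1$ of degree $k/2$.

By Max Noether's theorem \cite{Namba}, a nonconstant map from a smooth plane
curve of degree $k$ to $\mathbb P^1$ has degree at least $k-1$.  Since
$k-1>k/2$, this is a contradiction.
\end{proof}

We also need a lower bound from the sieve.  We use two standard results
\cite{FI}.  Suppose that $\omega(\ell)\leq\min(k,\ell-1)$ residue classes are
removed from an interval of length $T$ for each prime $\ell\leq w$.  The number
of surviving integers is $\ll_kT\prod_{\ell\leq w}(1-\omega(\ell)/\ell)$ if
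$w\leq T^{1/2}$.  It is also $\gg_k$ this quantity if $w\leq T^\delta$, for a
suitable $\delta=\delta(k)\in(0,1/4)$.

\begin{lemma}\label{lem:sieve}
Suppose that $\cZ$ has relative density zero in the primes, and put
$V(x)=\prod_{q\in\cZ,\,q\leq x}(1-1/q)$.  Then
$|\cA\cap[1,x]|\gg_kxV(x)^k$ for all large $x$.
\end{lemma}

\begin{proof}
For each fixed $\alpha>0$, the hypothesis gives
\begin{equation}\label{eq:thin}
 \sum_{q\in\cZ,\ x^\alpha<q\leq x}\frac1q=o(1),\qquad V(x^\alpha)\sim V(x).
\end{equation}
Write $V=V(x)$.  Implied constants in this proof depend only on $k$.

Take the forms $L_0,\dots,L_{k-1}$ of \eqref{eq:forms} with $P=2k+2$.  Their
values are prime to $P!$, they have distinct roots modulo each prime $\ell>P$,
and their product is $H(1+Qn)$.  It suffices to find $\gg xV^k$ integers
$n\leq x$ for which no $L_j(n)$ has a prime factor in $\cZ$.  Let $S$ be the set
of $n\leq x$ for which no $L_j(n)$ has such a factor up to $x^\delta$.  Then
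$|S|\gg xV^k$.  Fix $0<\eps<\delta/2$.  We count the $n\in S$ for which some
$L_j(n)$ is divisible by a prime $q\in\cZ$ with $q>x^\delta$.

For a given $q\leq x^{1-\eps}$, the integer $n$ lies in one of $k$ classes
modulo $q$.  Sifting these by the primes of $\cZ$ up to $x^{\eps/2}$ leaves
$O(xV^k/q)$ integers.  By \eqref{eq:thin}, all such $q$ together contribute
$o(xV^k)$.

If $q>x^{1-\eps}$, write $L_j(n)=rq$.  Then $r\leq R=2Qx^\eps<x^\delta$, so $r$
has no prime factor in $\cZ$; it is also prime to $P!$.  For fixed $j$ and $r$,
the integer $n$ lies in one class modulo $r$.  Let $\ell\nmid r$ be a prime with
$P<\ell\leq x^\delta$.  Then $n$ avoids $k$ classes modulo $\ell$ if
$\ell\in\cZ$.  Otherwise it avoids at least one class, because $\ell\nmid rq$.
The number of such $n$ is therefore
\[
 \ll\frac{xV^{k-1}}{\varphi(r)\log x}.
\]
Moreover, for large $x$,
\[
 \sum_r\frac1{\varphi(r)}
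 \leq\prod_{\ell\leq R,\ \ell\notin\cZ}\Big(1+\frac{\ell}{(\ell-1)^2}\Big)
 \ll V(R)\log R\ll\eps V\log x.
\]
So these $q$ contribute $O(\eps xV^k)$.  If $\eps$ is small in terms of $k$, at
least half of $S$ remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros} in case \textup{(c)}]
By Section~\ref{sec:criterion} we may assume that $s=2$ and that $k$ is even.
The set $\cA$ is infinite.  Put $K_0=\Q$.  Using Lemma~\ref{lem:irreducible},
choose successively $a_r\in\cA$ such that $H(X)+H(a_r)$ is irreducible over
$K_{r-1}$, and let $K_r$ be its splitting field over $K_{r-1}$.  Each $K_r$ is
Galois over $\Q$.

The group $\operatorname{Gal}(K_r/K_{r-1})$ is transitive on the $k$ roots of
the $r$th polynomial.  So in each of its cosets in
$\operatorname{Gal}(K_r/\Q)$, a proportion $1/k$ of the elements fix a given
root.  By induction, a proportion at most $(1-1/k)^r$ of
$\operatorname{Gal}(K_r/\Q)$ fixes no root of any of the first $r$ polynomials.
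By Proposition~\ref{prop:criterion}, none of these polynomials has a root
modulo a sufficiently large $q\in\cZ$.  The Chebotarev density theorem now
bounds the upper relative density of $\cZ$ by $(1-1/k)^r$.  As $r$ is
arbitrary, $\cZ$ has relative density zero, and Lemma~\ref{lem:sieve} applies.

For large $q$, the curve $C_0$ has $q+O_k(\sqrt q)$ affine points $(x,y)$ modulo
$q$ with $H'(x)\not\equiv0$.  For $q>q_0$, say, these involve at least $q/(2k)$
values of $y$.  If $q\in\cZ$, then Proposition~\ref{prop:criterion} shows that
$\cA$ avoids all these residue classes.  By the large sieve \cite{FI}, a set of
integers in $[1,x]$ that avoids $\omega(q)$ classes modulo each prime
$q\leq\sqrt x$ has size $\ll x/\sum_q(\omega(q)/q)$.  Consequently
\begin{equation}\label{eq:bootstrap}
 |\cZ\cap(q_0,\sqrt x\,]|\ll_k\frac{x}{|\cA\cap[1,x]|}\ll_kV(x)^{-k}.
\end{equation}
By Mertens' theorem the right side is $O((\log x)^k)$.  Hence
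$\sum_{q\in\cZ}1/q$ converges, and $V(x)\gg1$.  A second use of
\eqref{eq:bootstrap} shows that $\cZ$ is finite, a contradiction.
\end{proof}

\section{The case of order four}\label{sec:four}

It remains to prove Theorem~\ref{thm:zeros} for $k=4$ and $s=2$.  The first
nineteen elements of $\cH_4$ are
\begin{gather*}
 1,\ 5,\ 15,\ 35,\ 70,\ 126,\ 210,\ 330,\ 495,\ 715,\ 1001,\\
 1365,\ 1820,\ 2380,\ 3060,\ 3876,\ 4845,\ 5985,\ 7315,
\end{gather*}
and $H(31)=46376$.  We have $f(2)=2$ and
\[
 24H(X)=u(X)^2-1,\qquad u(X)=X^2+3X+1.
\]
Still assuming that $\cZ$ is infinite, we show that it contains no prime.

\emph{The primes $2$ and $3$.}  Put $T=24(H+1)=u^2+23$, so that
$T'=2u\cdot(2X+3)$.  Since $1$ is a simple root of $T$ modulo $3$, the valuation
$v_3(T(n))$ takes every value $\geq1$.  On $\Z_2$ we have $v_2(T')=1$, and
$T(3)=2^7\cdot3$.  So $T$ has a root $\xi\in\Z_2$, and
$v_2(T(\xi+t))=1+v_2(t)$ for $4\mid t$.  Thus $v_2(T(n))$ takes every value
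$\geq3$.  By Proposition~\ref{prop:criterion}, $2,3\notin\cZ$.

\emph{The value $f(5)$ is nonzero.}  Suppose that $f(5)=0$.  Then $f$ vanishes
at $15$, $35$, $70$, $330$, $3060$ and $7315$.  Adding $1$ to $15$, $35$ and
$7315$ gives
\[
 f(16)=1,\qquad f(4)f(9)=1,\qquad f(4)f(31)f(59)=1.
\]
Since $126+3060=2\cdot27\cdot59$, the number $c=f(126)$ is nonzero.  The sum
$126+126$ then gives $f(4)=4$, so $f(9)=1/4$ and $f(7)=2c$.  From
\[
 35+126=7\cdot23,\qquad70+126=4\cdot49,\qquad126+1001=23\cdot49
\]
we obtain $f(23)=1/2$, $f(49)=c/4$ and $f(1001)=-7c/8$.  In particular,
$f(11)\ne0$.  The sums
\[
 70+1001=7\cdot9\cdot17,\qquad126+330=3\cdot8\cdot19
\]
show that $f(17)f(19)\ne0$.  Hence $f$ is nonzero at
$3876=4\cdot3\cdot17\cdot19$ and at $46376=8\cdot11\cdot17\cdot31$.  Adding each
of these to itself gives $f(8)=2f(4)$ and $f(16)=2f(8)$.  So $f(16)=16$, a
contradiction.

\emph{The primes $5$, $7$, $11$ and $13$.}  The sums $5+15$, $15+35$ and $5+70$
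now give $f(4)=1+f(3)$ and
\begin{equation}\label{eq:small}
 2f(25)=f(5)\big(f(3)+f(7)\big),\qquad f(3)f(25)=f(5)\big(1+2f(7)\big).
\end{equation}
If $f(7)=0$, then $f(3)^2=2$ by \eqref{eq:small}.  The sum $15+210$ gives
$f(9)=2$, and $1+35$ gives $f(4)=1/2$.  Then $f(3)=-1/2$, which is impossible.

So $f(7)\ne0$.  The sums $35+70$, $1+5$ and $1+15$ give $f(3)=3$, $f(5)=5$ and
$f(16)=16$.  Then $f(4)=4$, and \eqref{eq:small} gives $f(7)=7$ and $f(25)=25$.
From $1+35$ we get $f(9)=9$.  Finally, $70+330=16\cdot25$ and
$5+715=5\cdot9\cdot16$ give $f(330)=330$ and $f(715)=715$.

Each $q\in\{5,7,11,13\}$ thus divides $H(a)$ for some $a\in\cA$.  Then
$H(X)+H(a)\equiv H(X)$ has a simple root modulo $q$, and $q\notin\cZ$.

\emph{All other primes.}  Let $q$ be the least element of $\cZ$, so $q\geq17$.
For $1\leq a\leq q-4$ all prime factors of $H(a)$ are less than $q$, and hence
$a\in\cA$.  The curve $C_0$ has the equation $u(X)^2+u(Y)^2-2=0$.  The critical
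values of $u^2$ are $0$ and $25/16$.  Since none of $-2$, $-7/16$, $9/8$
vanishes modulo $q$, the curve is smooth modulo $q$.

We claim that it has an affine point $(x,y)$ with $H(x)\not\equiv0\pmod q$.
There are $16$ affine points with $H(x)\equiv0$, and at most $4$ points at
infinity.  For $q\geq71$ the claim follows from $q+1-6\sqrt q>20$.  For the
remaining primes it follows from
\[
\begin{array}{lll}
 17\mid15+70,&19\mid126+330,&23\mid35+126,\\
 29\mid126+715,&31\mid1+495,&37\mid35+1001,\\
 41\mid1+5985,&43\mid5+210,&47\mid15+126,\\
 53\mid35+495,&59\mid1+7315,&61\mid1820+3060,\\
 67\mid5+330.
\end{array}
\]
Both $x$ and $y$ have representatives in $[1,q-4]$, and these lie in $\cA$.  By
smoothness and symmetry we may assume $H'(x)\not\equiv0$.
Proposition~\ref{prop:criterion} gives $q\notin\cZ$.  This contradiction
completes the proof of Theorem~\ref{thm:zeros}, and with it that of
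Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

What is left of the Chung--Phong conjecture is a question about zeros.  A
counterexample must have $k\geq6$ even, and must vanish at all but finitely
many elements of $\cH_k$.  Its set $\cZ$ must be infinite, and the last
argument of Section~\ref{sec:four} bounds the least element of $\cZ$
effectively in terms of $k$.  For a given $k$ it is therefore enough to exclude
finitely many primes from $\cZ$, as we did for $k=4$.

A uniform treatment would follow from a statement of prime-tuple type.  Suppose
that, for infinitely many $n$, the numbers $L_0(n),\dots,L_{k-1}(n)$ in
\eqref{eq:forms} are all primes modulo which $H(X)+1$ has a root.  For a
counterexample, Proposition~\ref{prop:criterion} would then make $\cA$
infinite, contrary to Theorem~\ref{thm:main}(c).  None of the results above
depends on such a hypothesis.

\end{document}
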